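# Cross-validation beyond sanity check bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For empirical risk minimization (ERM) over a class of VC dimension $d$, the known distribution-free guarantees for cross-validation (CV) are no better than the bound $\sqrt{d/k}$ for the training error. Here $k$ is the number of observations used: the extreme ones, or the whole sample. We go beyond these guarantees without any stability assumption. First, every ERM rule is almost monotone: adding $\kappa$ observations raises its risk by at most order $\kappa^{-1/2}+d/\kappa$, up to logarithms in the second term. Hence $K$-fold CV gives an upper confidence bound for the risk of the *refitted* predictor, and an oracle inequality, with a dimension-free leading term. Second, on average over the sample sizes in $[N,2N]$ and for large $k$, CV with about $d^{1/3}$ folds estimates this risk within order $d^{1/6}/\sqrt k$. No estimator achieves a better order, and at a prescribed sample size none improves on $\sqrt{d/k}$.

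**Keywords:** cross-validation, empirical risk minimization, learning curves, extreme value analysis, minimax rates.

## 1 Introduction

Cross-validation is used because the training error is optimistic. For ERM, distribution-free theory has not confirmed that anything is gained. The known bounds on the CV error are at best of the same order as the bound on the training error, and Kearns and Ron (1999) called them *sanity check bounds*. Aghbalou, Bertail, Portier and Sabourin (2022) extended them to learning on extreme covariates (Jalalzai et al., 2018), where only the $k=\alpha n$ largest of $n$ observations are used. Their bound for $K$-fold CV has order $\sqrt{Kd/k}$, against $\sqrt{d/k}$ for the training error. They name as open the problem of going beyond such bounds in general, and ask whether several folds do better than the training error or than a single split.

The difficulty is refitting. Each fold estimates, at a dimension-free rate, the risk of the predictor trained without it. The predictor actually used is trained on all the data, and ERM can jump between distant hypotheses when data are added.

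**Purpose of this work.** We answer these questions for arbitrary ERM rules, distributions and bounded losses. The case $\alpha=1$ is ordinary supervised learning, and to our knowledge the results are new there too.

**Related works.** Other sanity check bounds are due to Anthony and Holden (1998) and Cornec (2010). Sharper guarantees assume stability (Bousquet and Elisseeff, 2002; Bayle et al., 2020), or concern the predictors trained on the folds (Blum et al., 1999). Nachum et al. (2026) show that the worst-case mean squared error of $K$-fold CV for any nontrivial ERM classifier is at least of order $\sqrt K/n$. Their bound is specific to CV and does not involve $d$. General oracle inequalities for CV avoid the refitted predictor or impose extra conditions on it (van der Vaart et al., 2006; Lecué and Mitchell, 2012). Refitting is handled in specific least-squares models by Arlot and Lerasle (2016) and Navarro and Saumard (2017).

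Loog et al. (2019) showed that the learning curve of ERM need not decrease. Mhammedi (2021) and Bousquet et al. (2022) obtain monotonicity by changing the learner. We bound how far ERM itself can be from monotone.

Several ideas in the proofs are borrowed. Reading a risk as the slope of a concentrated convex function goes back to Chatterjee (2014) and van de Geer and Wainwright (2017). Smooth maxima and Gaussian smoothing are standard tools of Gaussian approximation (Chernozhukov et al., 2014, 2026), and we claim no priority for the auxiliary comparison in Lemma B.3. We use a discrete form of the forward–backward martingale decomposition of Lyons and Zheng (1988). Our lower bound concerns estimation after selection (Sackrowitz and Samuel-Cahn, 1986) and is built from random energy models (Derrida, 1981).

**Contributions.**

*(i)* ERM is almost monotone (Theorem 3.1). At every sample size, the risk of the refitted predictor therefore exceeds the $K$-fold estimate by at most order $\sqrt{K/k}+Kd\log^2(e+k/d)/k$. For fixed $K$ this is optimal up to the logarithm.

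*(ii)* The two-sided CV error equals the decrement of the learning curve, up to a term of the same order (Theorem 4.1). Averaged over sample sizes, it is $o(\sqrt{d/k})$ for a suitable $K$ whenever $d\to\infty$ and $k/d\to\infty$. For large $k$ it is of order $d^{1/6}/\sqrt k$.

*(iii)* The exponent $1/6$ is optimal among all estimators, and the averaging cannot be removed (Theorem 4.2).

*(iv)* CV followed by refitting satisfies an oracle inequality with leading constant one and a dimension-free leading remainder (Corollary 5.1).

**Outline.** Section 2 sets the framework. Sections 3 and 4 contain the one-sided and two-sided results. Section 5 treats model selection and Section 6 lists what remains open. Classical tools are stated in Appendix A and detailed proofs are in Appendix B.

## 2 Extreme risk and cross-validation: framework

### 2.1 Conditional risk and its estimates

Let $Z_i=(X_i,Y_i)$ be i.i.d. with law $P$, and suppose that $\|X\|$ has a continuous distribution function. Fix $\alpha\in(0,1]$ and let $P(\|X\|>t_\alpha)=\alpha$. For a class $\mathcal G$ of predictors and a cost $c$, the risk is
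$$\mathcal R_\alpha(g)=\mathbb E\big[c(g,Z)\,\big|\,\|X\|>t_\alpha\big].$$
For an index set $S$ with $k_S=\lfloor\alpha|S|\rfloor\ge1$, let $S^\uparrow$ index the $k_S$ largest norms in $S$. Put
$$\widehat{\mathcal R}_\alpha(g,S)=\frac1{k_S}\sum_{i\in S^\uparrow}c(g,Z_i),\qquad \operatorname{gap}(g,S)=\widehat{\mathcal R}_\alpha(g,S)-\inf_{\mathcal G}\widehat{\mathcal R}_\alpha(\cdot,S).$$
A learning rule maps $(Z_i)_{i\in S}$ to a predictor $\Psi(S)$. With $S_n=\{1,\dots,n\}$, its learning curve is $\bar R(n)=\mathbb E\,\mathcal R_\alpha(\Psi(S_n))$.

Given validation sets $V_1,\dots,V_K\subset S_n$ and training sets $T_j=S_n\setminus V_j$, the CV estimate of $\mathcal R_\alpha(\Psi(S_n))$ is
$$\widehat{\mathcal R}_{CV}=\frac1K\sum_{j=1}^K\widehat{\mathcal R}_\alpha(\Psi(T_j),V_j).$$

### 2.2 Working assumptions

**Assumption 1 (ERM).** $\Psi(S)$ is a measurable minimizer of $\widehat{\mathcal R}_\alpha(\cdot,S)$. Ties may be broken in any way.

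**Assumption 2 (bounded VC class).** The class $\mathcal F=\{c(g,\cdot):g\in\mathcal G\}$ is pointwise measurable, takes values in $[0,1]$, and has VC-subgraph dimension at most $d$, where $d\ge1$.

**Assumption 3 (validation sets).** The sets $V_j$ are deterministic and have a common size $m$, with $1/\alpha\le m\le n/2$.

This covers the hold-out ($K=1$) and $K$-fold CV ($m=n/K$). Throughout, $C$ denotes a universal constant, $\|\cdot\|_q$ is the $L^q$ norm, and
$$k=\alpha n,\qquad \kappa=\alpha m,\qquad \ell=\log(e+k/d),\qquad \varepsilon_q=\sqrt{\frac q\kappa}+\frac{d\,\ell^2}{\kappa}\quad(q\ge1).$$

## 3 Almost monotonicity and one-sided bounds for CV

**Theorem 3.1 (ERM is almost monotone).** *Under Assumptions 1–3, let $T\subset S_n$ have $n-m$ elements. There is a random variable $\Gamma\ge0$, with $\|\Gamma\|_q\le C\varepsilon_q$ for all $q\ge1$, such that almost surely, for all $g,g'\in\mathcal G$,*
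$$\mathcal R_\alpha(g)-\mathcal R_\alpha(g')\le\Gamma+\frac{10n}{m}\big(\operatorname{gap}(g,S_n)+\operatorname{gap}(g',T)\big).\tag{3.1}$$
*In particular, $\mathcal R_\alpha(\Psi(S_n))\le\mathcal R_\alpha(\Psi(T))+\Gamma$.*

*Sketch of the proof.* Conditioning on the threshold reduces the problem to nested i.i.d. samples of sizes $a<b$ from some law $Q$. Write
$$R(g)=Qc(g,\cdot),\qquad L_j(g)=\sum_{i\le j}c(g,Z_i),\qquad e_j=L_j-\inf L_j,\qquad W_j=jR-L_j,$$
and introduce the convex random function
$$\chi_j(x)=\sup_{g\in\mathcal G}\big\{W_j(g)/\sqrt j-xR(g)\big\}.$$
At $x=\sqrt j$ the supremum is attained by the ERM. More precisely, $W_j(g)/\sqrt j-\sqrt jR(g)=\chi_j(\sqrt j)-e_j(g)/\sqrt j$. Inserting $g$ in $\chi_b(\sqrt a)$ and $g'$ in $\chi_a(\sqrt b)$ gives
$$\chi_b(\sqrt a)\ge\chi_b(\sqrt b)-e_b(g)/\sqrt b+(\sqrt b-\sqrt a)R(g),$$
$$\chi_a(\sqrt b)\ge\chi_a(\sqrt a)-e_a(g')/\sqrt a-(\sqrt b-\sqrt a)R(g').$$
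Adding the two lines, we get
$$(\sqrt b-\sqrt a)\big(R(g)-R(g')\big)\le\sum_{x\in\{\sqrt a,\sqrt b\}}|\chi_b(x)-\chi_a(x)|+\frac{e_b(g)}{\sqrt b}+\frac{e_a(g')}{\sqrt a}.\tag{3.2}$$

The process $W_j/\sqrt j$ has constant covariance, so it is nearly stationary in $\log j$. We show that its shifted supremum moves only by about $\sqrt{(b-a)/b}$ between times $a$ and $b$, plus a non-Gaussian correction of order $d\ell^2/\sqrt b$. The drift, which carries a factor $\sqrt d$, cancels when a forward and a backward martingale expansion are averaged. See Appendices B.2 and B.3. ∎

Since $V_j$ and $T_j$ are disjoint, Lemma B.1 and Minkowski's inequality give
$$\|H\|_q\le C\sqrt{q/\kappa},\qquad\text{where } H=\widehat{\mathcal R}_{CV}-\frac1K\sum_{j=1}^K\mathcal R_\alpha(\Psi(T_j)).\tag{3.3}$$
Apply Theorem 3.1 to each $T_j$, average, and use $\mathbb P(|U|>e\|U\|_q)\le e^{-q}$. This proves the following.

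**Corollary 3.1.** *Under Assumptions 1–3, $\big\|\big(\mathcal R_\alpha(\Psi(S_n))-\widehat{\mathcal R}_{CV}\big)_+\big\|_q\le C\varepsilon_q$ for all $q\geq1$. For $K$-fold CV, with probability at least $1-\delta$,*
$$\mathcal R_\alpha(\Psi(S_n))\le\widehat{\mathcal R}_{CV}+C\left(\sqrt{\frac{K\log(e/\delta)}{k}}+\frac{Kd\,\ell^2}{k}\right).$$

**Discussion.** For fixed $K$ and $k\ge d^2\ell^4$, the margin has the order given by an independent test set of size $k$. The earlier margin was $\sqrt{Kd/k}$.

Both terms are needed. The first is needed even for a single predictor. For the second, take $\alpha=1$, $d\le n$, and all labels equal to $1$. Let $\mathcal G$ consist of all labelings of $d$ cells, of which $d-1$ have mass $1/n$. An ERM may label unseen cells correctly at size $n-m$ and wrongly at size $n$. Then $\widehat{\mathcal R}_{CV}=0$, while $\bar R(n)\ge(d-1)/(4n)$.

**Remark 3.1 (Choice of thresholds).** Aghbalou et al. use the full-sample threshold in every fold, and leave open the fold-wise thresholds used here. Theorem 3.1 also covers their training rule. The points it retains differ from $S_n^\uparrow$ by one point, and from $T^\uparrow$ by at most $|m'-\kappa|+2$ points, with $m'$ as in Appendix B.3. The gap terms in (3.1) absorb this difference.

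**Remark 3.2 (Penalties).** For $\alpha=1$, the proof applies unchanged to minimizers of $L_j+\sqrt j\,\mathrm{pen}$, for any deterministic $\mathrm{pen}\ge0$. It suffices to subtract $\mathrm{pen}(g)$ in the definition of $\chi_j$, because Proposition B.1 allows arbitrary offsets.

## 4 Two-sided bounds and the minimax rate

Let $\operatorname{Err}(n)=\mathbb E\big|\widehat{\mathcal R}_{CV}-\mathcal R_\alpha(\Psi(S_n))\big|$. For an integer $N$ and $\gamma\in(0,1]$, define the window $\mathcal W=\{n:N\le n\le(1+\gamma)N\}$. In statements about a window, $k=\alpha N$ and $m$ is the same for all $n\in\mathcal W$. One may use $\lfloor n/m\rfloor$ disjoint folds at size $n$.

**Theorem 4.1 (CV error and the learning curve).** *Under Assumptions 1–3,*
$$\Big|\operatorname{Err}(n)-\big(\bar R(n-m)-\bar R(n)\big)\Big|\le C\varepsilon_1.\tag{4.1}$$
*Consequently, if $1/\alpha\le m\le N/2$,*
$$\frac1{|\mathcal W|}\sum_{n\in\mathcal W}\operatorname{Err}(n)\le C\left(\frac{m}{\gamma N}\sqrt{\frac dk}+\frac1{\sqrt{\kappa}}+\frac{d\,\ell^2}{\kappa}\right).\tag{4.2}$$

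*Proof.* Let $U=\widehat{\mathcal R}_{CV}-\mathcal R_\alpha(\Psi(S_n))$. Then $\mathbb E|U|=\mathbb EU+2\,\mathbb EU_-$ and $\mathbb EU=\bar R(n-m)-\bar R(n)+\mathbb EH$. So (4.1) follows from (3.3) and Corollary 3.1. The decrements telescope:
$$\sum_{n\in\mathcal W}\big(\bar R(n-m)-\bar R(n)\big)=\sum_{n=N-m}^{N-1}\big(\bar R(n)-\bar R(n+|\mathcal W|)\big).$$
Each of the $m$ terms on the right is at most $\bar R(n)-\inf\mathcal R_\alpha\le C\sqrt{d/k}$, by Lemma B.1. Since $|\mathcal W|\ge\gamma N$, (4.2) follows. ∎

Taking $m=\lfloor N/K_0\rfloor$ in (4.2), that is, about $K_0$ folds, gives the following rates.

**Corollary 4.1.**

*(a) Let $\gamma=1$, $k\ge\max(d,8)$ and $K_0=\max\{2,\min(d^{1/3},(k/d)^{1/4}/\ell)\}$. The average error is at most*
$$C\left(\frac{d^{1/6}}{\sqrt k}+\Big(\frac dk\Big)^{3/4}\ell\right).$$

*(b) Let $\gamma\in[1/d,1]$, $K_0=2(d/\gamma^2)^{1/3}$ and $k\ge K_0d^2\ell^4$. The average error is at most $C\,d^{1/6}\gamma^{-1/3}/\sqrt k$.*

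The rate in (b) cannot be improved, by CV or by any other method.

**Theorem 4.2 (Lower bound for all estimators).** *There are universal constants $c_0,d_0>0$ with the following property. For $d\ge d_0$ and $\gamma\in[1/d,1]$, there are a number $k_0$ and a class of at most $2^d$ classifiers, hence of VC dimension at most $d$, with the 0–1 cost. Whenever $k=\alpha N\ge k_0$, there is a prior $\Pi$ on finitely many laws $P$ such that*
$$\int\mathbb E_P\big|\hat\rho_n-\mathcal R_\alpha(\Psi(S_n))\big|\,\Pi(dP)\ge c_0\,\frac{d^{1/6}\gamma^{-1/3}}{\sqrt k}$$
*for every ERM rule $\Psi$, every $n\in\mathcal W$ and every statistic $\hat\rho_n$ of $(Z_1,\dots,Z_n)$.*

*Sketch of the proof.* In a family of $e^{O(D^2)}$ classifiers, hide a small fraction whose risk is lower by about $D/\sqrt k$. At a critical sample size, the best good and the best bad classifier have comparable training errors, and no statistic can tell which kind ERM has selected. This lasts for a relative range $D^{-2}$ of sample sizes.

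We use about $\gamma D^2$ such families with staggered critical sizes. An additional component makes ERM select a family that is currently critical. It requires a VC dimension of order $(\gamma D^3)^2$, which gives $D\asymp d^{1/6}\gamma^{-1/3}$. See Appendix B.4. ∎

**Discussion.** The prior does not depend on $n\in\mathcal W$. So, for large $k$, the minimax average error has exact order $d^{1/6}\gamma^{-1/3}/\sqrt k$. This has three consequences.

- *A prescribed sample size.* Taking $\gamma=1/d$ and $n=N$ shows that no estimator has a two-sided worst-case error of smaller order than $\sqrt{d/k}$.
- *Most sample sizes.* For each distribution, the difficult sample sizes are rare. With $\gamma=1$, Markov's inequality shows that CV has error $O(d^{1/6}/\sqrt k)$ at 90% of the sizes in $[N,2N]$. The training error can be off by $\sqrt{d/k}$ at all of them, as with $2^d$ independent uninformative classifiers. CV thus gains a factor $d^{1/3}$.
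- *Several folds or one.* The upper bound also holds for one hold-out set of the same size $m$. In this minimax sense, averaging over folds gains at most a constant factor over a well-chosen single split.

## 5 Application to model selection and logistic-LASSO regression

Let $(\Psi_u)_{u\in\mathcal U}$ be finitely many ERM rules, over classes that each satisfy Assumption 2. Let $\hat u$ minimize the CV estimate, and put $\bar R^*(n)=\min_u\bar R_u(n)$.

**Corollary 5.1 (Oracle inequality with refitting).** *Let $q=\log(2e|\mathcal U|/\delta)$. With probability at least $1-\delta$,*
$$\mathcal R_\alpha(\Psi_{\hat u}(S_n))\le\min_{u\in\mathcal U}\frac1K\sum_{j=1}^K\mathcal R_\alpha(\Psi_u(T_j))+C\varepsilon_q.$$
*Moreover, $\mathbb E\,\mathcal R_\alpha(\Psi_{\hat u}(S_n))\le\bar R^*(n-m)+C\varepsilon_{\log(e|\mathcal U|)}$. On average over $n\in\mathcal W$, one may replace $\bar R^*(n-m)$ by $\bar R^*(n)$ at the extra cost $C\frac m{\gamma N}\sqrt{d/k}$.*

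*Proof.* For every $u$,
$$\mathcal R_\alpha(\Psi_{\hat u}(S_n))\le\widehat{\mathcal R}_{CV}(u)+\max_{u'}\big(\mathcal R_\alpha(\Psi_{u'}(S_n))-\widehat{\mathcal R}_{CV}(u')\big)_+.$$
Apply Corollary 3.1, (3.3) and a union bound. For the expectation, use $\mathbb E\max_u|U_u|\le|\mathcal U|^{1/q}\max_u\|U_u\|_q$ with $q=\log(e|\mathcal U|)$. The last claim is the telescoping argument of Theorem 4.1 applied to $\bar R^*$. ∎

Consider the constrained logistic LASSO of Aghbalou et al., with angular predictors $\beta^\top x/\|x\|_\infty$ and $\|\beta\|_1\le u$. Assumption 2 holds after dividing the loss by $1+\max\mathcal U$, with $d$ of the order of the number of covariates. For fixed $K$, and up to this scaling factor, the refitted predictor matches the best constraint level at size $n-m$ within order $\sqrt{\log(e|\mathcal U|)/k}+d\ell^2/k$. Their comparison is with the best level at size $n$, and its remainder $\sqrt{d/k}$ is as large as the general bound on the candidates' own estimation error.

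## 6 Discussion

Our bounds require validation sets with more than $d\ell^2$ extremes, so they do not cover leave-one-out. Theorem 4.2 is asymptotic in $k$, and the optimal two-sided rate remains unknown when $k$ is below about $d^{7/3}$. The level $\alpha$ is fixed throughout, so the results do not address its selection. Extensions to unbounded costs, and to fast rates under margin conditions, are also open.

## Appendix A. Generic technical tools

**(A1) Concentration** (Hoeffding, 1963; Boucheron et al., 2013). A sum of at most $m$ martingale differences bounded by $C_0$ has $L^q$ norm at most $CC_0\sqrt{qm}$. The same bound holds for $F-\mathbb EF$, when $F$ is a function of $m$ independent variables that changes by at most $C_0$ if one of them is changed. A binomial or hypergeometric variable $U$ satisfies
$$\mathbb P(|U-\mathbb EU|\ge t)\le2\exp\big(-t^2/(2\,\mathbb EU+t)\big).$$

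**(A2) VC classes.** Under Assumption 2, for every law $Q$ and $\sigma\in(0,1)$, the class $\mathcal F$ has a $\sigma$-net in $L^2(Q)$ of size at most $(C/\sigma)^{2d}$ (van der Vaart and Wellner, 1996, Theorem 2.6.7). For $Z_i$ i.i.d. with law $Q$, set $\Delta(\mathcal H)=\sup_{f\in\mathcal H}|\sum_{i\le j}(f(Z_i)-Qf)|$. Then $\mathbb E\Delta(\mathcal F)\le C\sqrt{dj}$. If $\mathcal H\subset\mathcal F-\mathcal F$ and $Qf^2\le\sigma^2$ on $\mathcal H$, then
$$\|\Delta(\mathcal H)\|_q\le C(\sigma\sqrt{j\Lambda}+\Lambda),\qquad\Lambda=d\log(e/\sigma)+q.$$
This combines Corollary 5.1 of Chernozhukov et al. (2014) with Talagrand's inequality (Boucheron et al., 2013, Chapter 12).

**(A3) Log-concavity** (Prékopa, 1973). Marginals of log-concave functions are log-concave.

**(A4) Gaussian tails.** Let $\varphi$ and $\bar\Phi$ be the standard normal density and tail function. For $x\ge1$ and $t\ge0$,
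$$x\bar\Phi(x)\le\varphi(x)\le2x\bar\Phi(x),\qquad\bar\Phi(x+t)\le e^{-xt}\bar\Phi(x).$$
If also $t\le2x$, then $\bar\Phi(x-t)\ge t\varphi(x)\ge tx\bar\Phi(x)$.

## Appendix B. Intermediate results and detailed proofs

### B.1 Conditioning on the threshold

**Lemma B.1.** *Let $\alpha|S|\ge1$. Let $\tau$ be the $(k_S+1)$-th largest norm in $S$, with $\tau=-\infty$ if $\alpha=1$. Given $\tau$ and the set $S^\uparrow$, the variables $(Z_i)_{i\in S^\uparrow}$ are i.i.d. with law $P_\tau=P(\,\cdot\mid\|X\|>\tau)$. The variable $\Theta=\sup_g|P_\tau c(g,\cdot)-\mathcal R_\alpha(g)|$ satisfies $\|\Theta\|_q\le C\sqrt{q/(\alpha|S|)}$. Consequently, for each fixed $g$,*
$$\|\widehat{\mathcal R}_\alpha(g,S)-\mathcal R_\alpha(g)\|_q\le C\sqrt{\frac q{\alpha|S|}},\qquad\text{and}\qquad\mathbb E\sup_{\mathcal G}|\widehat{\mathcal R}_\alpha(\cdot,S)-\mathcal R_\alpha|\le C\sqrt{\frac d{\alpha|S|}}.$$

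*Proof.* The first claim is the usual Markov property of order statistics. If $\alpha=1$ then $\Theta=0$. Otherwise, let $A$ be the $P$-measure of $\{\|x\|>\tau\}$. The two conditioning events are nested, so $\Theta\le\min(1,|A-\alpha|/\alpha)$.

We have $\mathbb P(A>x)=\mathbb P(\mathrm{Bin}(|S|,x)\le k_S)$ and $k_S\le\alpha|S|<k_S+1$. Thus (A1) gives $\mathbb P(|A-\alpha|>t\alpha)\le4e^{-\alpha|S|t^2/5}$ for $t\le1$, which bounds $\|\Theta\|_q$. The last two claims follow by applying (A1) and (A2) conditionally. ∎

### B.2 Shifted maxima of normalized sums

Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. centered vectors in $[-1,1]^p$ with covariance $\Sigma$. Put $W_j=\sum_{i\le j}\xi_i$ and $h=\log(2p)$. Fix an arbitrary $\mu\in\mathbb R^p$, let $\zeta\sim N(0,I_p)$, and define
$$M(w)=\max_{g\le p}(w_g-\mu_g),\qquad\phi(w)=\log\sum_{g\le p}e^{w_g-\mu_g},\qquad f_s(w)=\mathbb E\,\phi(w+\sqrt s\,\Sigma^{1/2}\zeta).$$
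All three functions are $1$-Lipschitz for $\|\cdot\|_\infty$. Since $\mathbb E\|\Sigma^{1/2}\zeta\|_\infty\le\sqrt{2h}$,
$$|M-f_0|\le h,\qquad|f_s-f_{s'}|\le\sqrt{2h|s-s'|}.\tag{B.1}$$
For $s>0$, the gradient $\pi=\nabla f_s$ is a probability vector with positive entries. Its Fisher information in the direction $v$ is
$$I_w(v)=\sum_g\frac{(\partial_v\pi_g(w))^2}{\pi_g(w)},$$
which is a nonnegative quadratic form in $v$.

**Lemma B.2.** *For $s>0$, all $u,v,w\in\mathbb R^p$ and $t\in[0,1]$:*

*(i) $I_w(v)\le4\|v\|_\infty^2$ and $\mathbb E\,I_w(\xi)\le2h/s$;*

*(ii) $|\partial_u\partial_v^2f_s(w)|\le2\|u\|_\infty I_w(v)$;*

*(iii) $I_{w+tv}(v)\le e^{6\|v\|_\infty}I_w(v)$.*

*Proof.* The weight $\phi_g(w):=\partial\phi/\partial w_g=e^{w_g-\mu_g-\phi(w)}$ is log-concave and satisfies $|\partial_v\phi_g|\le2\|v\|_\infty\phi_g$. By (A3), its Gaussian average $\pi_g$ has the same two properties. Write $\nu_g=\log\pi_g$, and let primes denote $\partial_v$. Then $|\nu_g'|\le2\|v\|_\infty$ and $\nu_g''\le0$. This gives the first bound in (i).

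Differentiating $\sum_g\pi_g=1$ twice yields
$$\sum_g\pi_g|\nu_g''|=\sum_g\pi_g(\nu_g')^2=I_w(v).$$
Now (ii) follows from $\partial_u\partial_v^2f_s=\sum_gu_g\pi_g\big((\nu_g')^2+\nu_g''\big)$. Also
$$|\partial_vI_w(v)|=\Big|\sum_g\pi_g\big((\nu_g')^3+2\nu_g'\nu_g''\big)\Big|\le6\|v\|_\infty I_w(v),$$
and Gronwall's lemma gives (iii).

For the second bound in (i), let $z_g$ be the mean of $\zeta$ under the law with density $\phi_g(w+\sqrt s\,\Sigma^{1/2}\zeta)/\pi_g$ relative to $N(0,I_p)$. This density is at most $1/\pi_g$, so Jensen's inequality gives $e^{|z_g|^2}\le\mathbb Ee^{\langle z_g,\zeta\rangle}/\pi_g$. Thus $|z_g|^2\le2\log(1/\pi_g)$. Gaussian integration by parts gives $\sqrt s\,\Sigma^{1/2}\nabla\pi_g=\pi_gz_g$. Therefore
$$\mathbb E\,I_w(\xi)=\frac1s\sum_g\pi_g|z_g|^2\le\frac{2\log p}s.\qquad∎$$

By (ii) and (iii), for $f=f_s$ and $\|v\|_\infty$ bounded by a universal constant, the Taylor and trapezoid remainders satisfy
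$$\big|f(w+v)-f(w)-\partial_vf(w)-\tfrac12\partial_v^2f(w)\big|\le CI_w(v),\tag{B.2}$$
$$\big|f(w+v)-f(w)-\tfrac12\partial_vf(w)-\tfrac12\partial_vf(w+v)\big|\le CI_w(v).\tag{B.3}$$

**Lemma B.3.** *For $1\le\theta^2\le5$, every integer $r\ge0$ and every $w$,*
$$\big|\mathbb EM(w+\theta W_r)-f_{\theta^2r}(w)\big|\le Ch\log(e+r/h).$$

*Proof.* Write $\mathcal Lf=\mathbb E\,\partial_\xi^2f$, so that $\partial_sf_s=\frac12\mathcal Lf_s$. By Lemma B.2(i) and (ii), $\mathcal Lf_s$ is $(4h/s)$-Lipschitz for $\|\cdot\|_\infty$. For $t\in[0,1]$, put $f=f_{s+\theta^2(1-t)}$ and
$$\psi(t)=(1-t)f(w)+t\,\mathbb Ef(w+\theta\xi).$$
Then
$$\psi'(t)=\mathbb Ef(w+\theta\xi)-f(w)-\tfrac{\theta^2}2\big[(1-t)\mathcal Lf(w)+t\,\mathbb E\mathcal Lf(w+\theta\xi)\big].$$
By (B.2), Lemma B.2(i) and the Lipschitz bound, $|\psi'|\le Ch/s$. Comparing $\psi(1)$ with $\psi(0)$ gives
$$|\mathbb Ef_s(w+\theta\xi)-f_{s+\theta^2}(w)|\le Ch/s.$$
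Apply this $r$ times, with $s=h+\theta^2i$ for $0\le i<r$:
$$|\mathbb Ef_h(w+\theta W_r)-f_{h+\theta^2r}(w)|\le Ch\sum_{i=0}^{r-1}\frac1{h+i}\le Ch\log(e+r/h).$$
By (B.1), replacing $f_h$ by $M$ and $f_{h+\theta^2r}$ by $f_{\theta^2r}$ costs at most $Ch$. ∎

In the next statement and its proof, $m$ denotes $b-a$.

**Proposition B.1.** *Let $b/5\le a<b$ be integers, $m=b-a$ and $\bar W_j=\sqrt{b/j}\,W_j$. For $1\le q\le m$,*
$$\|M(\bar W_b)-M(\bar W_a)\|_q\le C\big(\sqrt{qm}+h\log(e+m/h)\big).$$

*Proof.* Put $\epsilon=m/(2b)\le2/5$, $\lambda=\sqrt{1-\epsilon}$, $f=f_{m/2}$ and $y_i=\lambda\bar W_i$. For $j\in\{a,b\}$, let $j^-=j-\lfloor\epsilon j\rfloor$. Then $a^-\ge3b/25$ and $0\le b^--a^-\le m$.

*Step 1: smoothing at both ends.* Fix $j\in\{a,b\}$, and set $r=\lfloor\epsilon j\rfloor\le m/2$ and $\theta^2=b/j$. Condition on the first $j^-$ summands. By (A1) and Lemma B.3,
$$\|M(\bar W_j)-f_{\theta^2r}(\theta W_{j^-})\|_q\le C\big(\sqrt{qm}+h\log(e+m/h)\big).$$
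Here $|\theta^2r-m/2|\le5$. Moreover $\theta W_{j^-}=\sqrt{j^-/j}\,\bar W_{j^-}$, with $|\sqrt{j^-/j}-\lambda|\le1/j$ and $\|\bar W_{j^-}\|_\infty\le b$. By (B.1) and the Lipschitz property, we may replace $f_{\theta^2r}(\theta W_{j^-})$ by $f(y_{j^-})$ at cost $Ch$. It remains to prove
$$\|f(y_{b^-})-f(y_{a^-})\|_q\le C(\sqrt{qm}+h).\tag{B.4}$$

*Step 2: forward and backward expansions.* For $a^-\le i<b^-$, let $v_i=y_{i+1}-y_i$ and $\beta_i=1-\sqrt{i/(i+1)}\le1/i$. Direct computation gives two expressions for the same increment:
$$v_i=\lambda\sqrt{\frac b{i+1}}\;\xi_{i+1}-\beta_iy_i=\lambda\sqrt{\frac bi}\Big(\xi_{i+1}-\frac{W_{i+1}}{i+1}\Big)+\beta_iy_{i+1}.\tag{B.5}$$
Since $\|y_i\|_\infty\le b$ and $i\ge3b/25$, we have $\|v_i\|_\infty\le C$. Apply (B.3), using the first expression at $y_i$ and the second at $y_{i+1}$:
$$f(y_{i+1})-f(y_i)=\tfrac12A_i+\tfrac12B_i+\tfrac12\beta_i(O_{i+1}-O_i)+E_i,$$
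where $|E_i|\le CI_{y_i}(v_i)$, $O_i=\langle\nabla f(y_i),y_i\rangle$, and
$$A_i=\lambda\sqrt{\frac b{i+1}}\,\big\langle\nabla f(y_i),\xi_{i+1}\big\rangle,\qquad B_i=\lambda\sqrt{\frac bi}\,\Big\langle\nabla f(y_{i+1}),\xi_{i+1}-\frac{W_{i+1}}{i+1}\Big\rangle.$$

*Step 3: summation.* The $A_i$ are martingale differences bounded by $C$. The $B_i$ are also bounded by $C$, and they are reverse martingale differences for the decreasing filtration $\mathcal H_i=\sigma(W_i,\xi_{i+1},\xi_{i+2},\dots)$. Indeed, $B_i$ is $\mathcal H_i$-measurable, and $\mathbb E[\xi_{i+1}\mid\mathcal H_{i+1}]=W_{i+1}/(i+1)$ by exchangeability. By (A1), both sums have $L^q$ norm at most $C\sqrt{qm}$.

The sequence $\beta_i$ decreases and $|O_i|\le b$. Summation by parts gives
$$\Big|\sum_i\beta_i(O_{i+1}-O_i)\Big|\le2b\,\beta_{a^-}\le C.$$

Finally, the first expression in (B.5) and Lemma B.2(i) give
$$|E_i|\le CI_{y_i}(\xi_{i+1})+C\|y_i\|_\infty^2/b^2.$$
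Each $I_{y_i}(\xi_{i+1})$ lies in $[0,4]$ and has conditional mean at most $4h/m$ given the past. By (A1), their sum has $L^q$ norm at most $4h+C\sqrt{qm}$. Hoeffding's inequality and a union bound give $\big\|\,\|y_i\|_\infty^2\big\|_q\le Cb(h+q)$, so the remaining terms contribute at most $C(h+q)$. Since $q\le\sqrt{qm}$, this proves (B.4). ∎

### B.3 Detailed proof of Theorem 3.1

*Step 1: nested i.i.d. samples.* Use the notation of (3.2), with an arbitrary law $Q$, $b/5\le a<b\le k$ and $m'=b-a$. Set
$$\Gamma'=\min\Big\{1,\ \frac{2\sqrt b}{m'}\sum_{x\in\{\sqrt a,\sqrt b\}}|\chi_b(x)-\chi_a(x)|\Big\}.$$
Since $\sqrt b-\sqrt a\ge m'/(2\sqrt b)$ and $R$ takes values in $[0,1]$, (3.2) gives
$$R(g)-R(g')\le\Gamma'+\frac5{m'}\big(e_b(g)+e_a(g')\big).\tag{B.6}$$
We claim that
$$\|\Gamma'\|_q\le C\big(\sqrt{q/m'}+d\ell^2/m'\big).\tag{B.7}$$
This is trivial if $q>m'$ or $d\ge b$. Otherwise, take a $\sigma$-net of $\mathcal F$ in $L^2(Q)$ with $\sigma^2=d/b$. It has $p$ elements, with $h=\log(2p)\le Cd\ell$. Partition $\mathcal G$ into cells by assigning to each $g$ a net element $g^\circ$ within distance $\sigma$. By (A2), for $j\in\{a,b\}$,
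$$\Delta_j=\sup_g|W_j(g)-W_j(g^\circ)|\quad\text{satisfies}\quad\|\Delta_j\|_q\le C(d\ell+q).$$

Fix $x\ge0$. Let $\xi_i$ have coordinates $R(g^\circ)-c(g^\circ,Z_i)$, and let the offset $\mu_{g^\circ}$ be the infimum of $x\sqrt b\,R$ over the cell of $g^\circ$. Then
$$|\sqrt b\,\chi_j(x)-M(\bar W_j)|\le\sqrt5\,\Delta_j.$$
The map $h\mapsto h\log(e+m'/h)$ is increasing, so Proposition B.1 gives
$$\sqrt b\,\|\chi_b(x)-\chi_a(x)\|_q\le C(\sqrt{qm'}+d\ell^2).$$
This proves (B.7).

*Step 2: extreme regions.* If $\kappa<8$, take $\Gamma=1$. Otherwise put
$$b=\lfloor k\rfloor,\qquad T'=T\cap S_n^\uparrow,\qquad a=|T'|,\qquad m'=b-a.$$
The variable $m'$ is hypergeometric with mean in $[\kappa-1,\kappa]$. By (A1),
$$\big\|\min\{1,|m'-\kappa|/\kappa\}\big\|_q\le C\sqrt{q/\kappa}.\tag{B.8}$$
On the event $\mathcal E=\{|m'-\kappa|\le\kappa/2\}$, we have $\kappa/2\le m'\le3k/4\le4b/5$, because $k\ge2\kappa\ge16$.

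Condition on $\tau$ and $S_n^\uparrow$ as in Lemma B.1, and list the points of $T'$ first. On $\mathcal E$, Step 1 applies with $Q=P_\tau$. Set $\Gamma'=0$ outside $\mathcal E$.

Clearly $e_b(g)\le k\operatorname{gap}(g,S_n)$. Both $T'$ and $T^\uparrow$ consist of the largest points of $T$, so they are nested. Their sizes differ by at most $|m'-\kappa|+1$. Hence
$$e_a(g')\le k\operatorname{gap}(g',T)+|m'-\kappa|+1.$$
By (B.6), inequality (3.1) holds on $\mathcal E$ with
$$\Gamma=\min\Big\{1,\ \Gamma'+2\Theta+\frac{10(|m'-\kappa|+1)}\kappa\Big\}.$$
Outside $\mathcal E$ this variable equals $1$, and (3.1) is trivial. Lemma B.1, (B.7) and (B.8) give $\|\Gamma\|_q\le C\varepsilon_q$. ∎

### B.4 Detailed proof of Theorem 4.2

*Step 1: construction.* Let $B=\sqrt d/4$. Replace $\gamma$ by $\max(\gamma,B^{-2})$. This enlarges the window and changes $\gamma$ by a factor of at most $16$. Put
$$D=(B/\gamma)^{1/3}\in[B^{1/3},B],$$
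which is large when $d_0$ is large. For integers $0\le j\le\gamma D^2/2=B/(2D)$, define
$$s_j=1+\frac j{D^2}\in[1,\tfrac32],\qquad x_j=2B-\frac{D^3(s_j^2-1)}2\in[B,2B],\qquad p_j=\frac{\bar\Phi(3D)}{\bar\Phi((3-s_j)D)}\le\frac12.$$
Take pairwise disjoint index sets $A_j$ and $A_j'$, of sizes $\lceil1/\bar\Phi(x_j)\rceil$ and $\lceil1/\bar\Phi(3D)\rceil$. For $a\in A_j$, set $\vartheta_a=jD$. For $a\in A_j'$, draw $\vartheta_a$ independently, equal to $D$ with probability $p_j$ and to $0$ otherwise. This defines the prior.

Given $\vartheta$, let $X=\varrho\cdot(\iota,(\omega_a)_a)$, with the sup norm. Here $\varrho$ is standard Pareto, $\iota$ and $Y$ are uniform signs, and these three variables are independent. Call the coordinates in $\bigcup_jA_j$ *active* when $\iota=1$, and those in $\bigcup_jA_j'$ active when $\iota=-1$. Given $(\varrho,\iota,Y)$, the variables $Y\omega_a$ are independent signs. Their mean is $\sqrt{2/k}\,\vartheta_a$ if $a$ is active and $\varrho>1/\alpha$, and $0$ otherwise. This is a valid law for large $k$, and $\|X\|=\varrho$.

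For $(a,a')\in\bigcup_j(A_j\times A_j')$, the classifier $g_{a,a'}$ outputs $\omega_a$ if $\iota=1$ and $\omega_{a'}$ otherwise. It depends only on the direction of $X$, and
$$\mathcal R_\alpha(g_{a,a'})=\tfrac12-\tfrac14\sqrt{2/k}\,(\vartheta_a+\vartheta_{a'}).$$
By (A4), for $d_0$ large there are at most $B\lceil1/\bar\Phi(2B)\rceil\lceil1/\bar\Phi(3B)\rceil\le e^{7B^2}\le2^d$ classifiers.

*Step 2: reduction to a Gaussian model.* Let $(\hat a,\hat a')$ be the pair chosen by ERM, and let $\hat p$ be the posterior probability that $\vartheta_{\hat a'}=D$. Given the data, the risk of the ERM takes two values at distance $\frac D4\sqrt{2/k}$, with probabilities $\hat p$ and $1-\hat p$. The Bayes error of any statistic is therefore at least
$$\tfrac D4\sqrt{2/k}\;\mathbb E\min(\hat p,1-\hat p).$$
Since $D\asymp d^{1/6}\gamma^{-1/3}$, it suffices to bound this expectation below by a universal constant for all large $k$ and all $n\in\mathcal W$. By compactness, it is enough to bound its lower limit along any sequence with $k\to\infty$ and $n/N\to s^2\in[1,1+\gamma]$.

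Let $H_a$ be the sum of $Y_i\omega_{i,a}$ over the observations with $\varrho_i>1/\alpha$ for which $a$ is active. This sum has $(1+o_P(1))s^2k/2$ terms. By the central limit theorem, given $\vartheta$, the vector $(H_a)/(s\sqrt{k/2})$ converges in law to a vector $(G_a)$ of independent $N(s\vartheta_a,1)$ variables.

ERM maximizes the analogue of $H_a+H_{a'}$ with the sums taken over $S_n^\uparrow$. The two sets of observations depend only on the radii and differ by $O_P(\sqrt k)$ points, so the sums differ by $o_P(\sqrt k)$.

The posterior is a product over coordinates. The log-likelihood ratio of $\vartheta_{a'}=D$ against $\vartheta_{a'}=0$ is $\sum\log(1+D\sqrt{2/k}\,Y_i\omega_{i,a'})$, summed over the same observations as $H_{a'}$. It converges jointly to $sDG_{a'}-s^2D^2/2$.

The maximizer of $G_a+G_{a'}$ over the admissible pairs is almost surely unique. Denote it again by $(\hat a,\hat a')$, and its block by $\hat\jmath$. Whatever the tie-breaking rule, the odds $\hat p/(1-\hat p)$ converge in law to
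$$\Omega=\frac{p_{\hat\jmath}}{1-p_{\hat\jmath}}\cdot\frac{\varphi(G_{\hat a'}-sD)}{\varphi(G_{\hat a'})}.$$
We show that $\Omega\in[1/C,C]$ with probability at least $1/2$, which completes the proof.

*Step 3: locating the maximizer.* Put $z_j=D^2(s-s_j)$. These numbers are spaced by $1$. Since $1\le s\le1+\gamma/2$, some admissible index $j_0$ has $z_{j_0}\in[0,1)$. Define
$$\Xi_j=D\Big(\max_{a\in A_j}G_a-x_j-sjD\Big),\qquad\Upsilon_j=D\Big(\max_{a\in A_j'}G_a-3D\Big).$$
The choice of $x_j$ gives
$$x_j+sjD=2B+\frac{D^3(s-1)^2}2-\frac{z_j^2}{2D}.$$
Therefore $\hat\jmath$ maximizes $\Xi_j+\Upsilon_j-z_j^2/2$.

We have $x_j\ge D$, $(3-s_j)D\ge D$ and $sD=s_jD+z_j/D$. By (A4) and a union bound, for $t\ge0$,
$$\mathbb P(\Xi_j>t)\le|A_j|\,\bar\Phi(x_j+t/D)\le2e^{-t},$$
$$\mathbb P(\Upsilon_j>t+|z_j|)\le|A_j'|\Big[\bar\Phi(3D+t/D)+p_j\bar\Phi\big((3-s_j)D+t/D\big)\Big]\le4e^{-t}.$$
By independence and the last inequality of (A4),
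$$\mathbb P(\Xi_j<-4)\le\exp\big(-|A_j|\bar\Phi(x_j-4/D)\big)\le e^{-4}.$$
Likewise $\mathbb P(\Upsilon_j<-4)\le e^{-4}$, because the variables $G_a$ with $a\in A_j'$ stochastically dominate standard normals.

Now $\sum_je^{-|z_j|}\le3.2$. So, with probability at least $1-22e^{-4}>1/2$,
$$\Xi_j\le4+|z_j|\ \text{ and }\ \Upsilon_j\le4+2|z_j|\ \text{ for all }j,\qquad\min(\Xi_{j_0},\Upsilon_{j_0})\ge-4.$$
On this event, comparison with $j_0$ gives $\Xi_{\hat\jmath}+\Upsilon_{\hat\jmath}-z_{\hat\jmath}^2/2\ge-8.5$. Hence $8+3|z_{\hat\jmath}|-z_{\hat\jmath}^2/2\ge-8.5$. This forces $|z_{\hat\jmath}|\le10$, and then $|\Upsilon_{\hat\jmath}|\le24$.

*Step 4: the posterior odds.* On the same event,
$$|G_{\hat a'}-3D|\le24/D,\qquad|G_{\hat a'}-sD-(3-s_{\hat\jmath})D|\le34/D.$$
For $x\in[D,3D]$ and $|t|\le34/D$, (A4) shows that $\varphi(x+t)$ is within universal factors of $D\bar\Phi(x)$. Thus $\varphi(G_{\hat a'}-sD)/\varphi(G_{\hat a'})$ is within universal factors of
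$$\frac{\bar\Phi((3-s_{\hat\jmath})D)}{\bar\Phi(3D)}=\frac1{p_{\hat\jmath}}.$$
Since $p_{\hat\jmath}\le1/2$, it follows that $\Omega\in[1/C,C]$. ∎
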